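\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fib}[1]{\mathrm{#1}}
\newcommand{\fam}{\mathcal{S}}
\newcommand{\code}{\mathcal{E}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Slice knots in $K3$ and $E(n)$]{Slice knots in $K3$ and $E(n)$: tangencies and largest trees of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marengon and Mihajlovi\'c showed that a knot which can be undone by 21 crossing changes is smoothly slice in $K3$. We allow up to 24 crossing changes, provided that enough of them are grouped into 4-moves, and we deduce that every knot with at most 46 crossings is slice in $K3$. For arbitrary crossing changes, we raise the known bound in the elliptic surface $E(n)$ from $11n-\lceil n/5\rceil$ to $11n-1$. We also extend their slicing criterion from plumbing trees to all connected unions of immersed spheres, and determine its exact reach in $K3$: no plumbing tree of smooth spheres in $K3$ has more than 22 vertices.
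\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, connected, oriented 4-manifold, and let $X^\circ$ be the complement of an open ball in $X$. We say that a knot $K\subset S^3\subset\partial X^\circ$ is \emph{slice in $X$} if it is the boundary of a smooth disc properly embedded in $X^\circ$. Our first result concerns the $K3$ surface. Recall that a \emph{4-move} inserts or removes four half-twists, of either handedness, between two parallel strands. It amounts to two crossing changes in the same twist region.

\begin{theorem}\label{thm:K3}
Suppose that $a$ crossing changes and $b$ 4-moves turn $K$ into a knot which is slice in $B^4$. Then $K$ is slice in $K3$ whenever
\[
a+2b\le
\begin{cases}
21 & \text{for } b\ge 0,\\
22 & \text{for } b\ge 2,\\
23 & \text{for } b\ge 5,\\
24 & \text{for } b\ge 9.
\end{cases}
\]
\end{theorem}

Manolescu, Marengon and Piccirillo asked whether some knot fails to be slice in $K3$, and they showed that knots with unknotting number $u\le2$ are slice there \cite[Question 6.1 and Corollary 2.8]{MMP}. After unpublished improvements by Mukherjee and by Stipsicz and Szab\'o, Marengon and Mihajlovi\'c reached $u\le21$ \cite[Theorem 1.1]{MM}. This is the first line of Theorem \ref{thm:K3}, and it is the bound recorded in the recent survey \cite{Man}. It covers all knots with at most 44 crossings, all knots undone by ten 4-moves, and the torus knots $T(2,q)$ with $|q|\le43$. The other three lines improve each of these figures.

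\begin{corollary}\label{cor:K3}
The following knots are slice in $K3$:
\begin{enumerate}
\item every knot that can be unknotted by at most twelve 4-moves, and in particular $T(2,q)$ for all odd $q$ with $|q|\le 49$;
\item every knot with crossing number at most 46.
\end{enumerate}
\end{corollary}

For the elliptic surfaces $E(n)$, of which $K3=E(2)$ is one, we obtain an improvement with no condition on the crossing changes. Let $c_4(K)\le u(K)$ denote the 4-dimensional clasp number, the least number of transverse double points of an immersed disc in $B^4$ bounded by $K$.

\begin{theorem}\label{thm:En}
For $n\ge2$, the surface $E(n)$ contains a plumbing tree of $11n$ smooth spheres. Every knot with $c_4(K)\le 11n-1$ is slice in $E(n)$.
\end{theorem}

The previous bound was $11n-\lceil n/5\rceil$ \cite[Corollary 1.3]{MM}, so Theorem \ref{thm:En} is stronger for every $n\geq6$, and the gap grows linearly. That bound comes from the trees which Stipsicz and Szab\'o \cite{SS}, extending work of Finashin and Mikhalkin \cite{FM}, used to construct very negative spheres. Our trees improve on these spheres too (Remark \ref{rem:negative}).

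The general result behind \cite{MM} is that a plumbing tree of $m$ spheres in $X$ slices all knots with $c_4\le m-1$ \cite[Theorem 1.2]{MM}. Such a tree has Euler characteristic $m+1$, and it turns out that only this number matters.

\begin{theorem}\label{thm:euler}
Let $C\subset X$ be a connected union of finitely many immersed spheres whose singularities are transverse double points. Then every knot with $c_4(K)\le\chi(C)-2$ is slice in $X$.
\end{theorem}

The result one would most like is that every knot is slice in $K3$, or else a knot that is not. We prove neither, and we do not decide whether all knots with $u=22$ are slice in $K3$. What we can show is that no better configuration of transverse spheres is waiting to be found.

\begin{theorem}\label{thm:sharp}
A plumbing tree of smooth spheres in $K3$ has at most 22 vertices. More generally, every $C\subset K3$ as in Theorem \ref{thm:euler} has $\chi(C)\le23$. Both bounds are attained.
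\end{theorem}

Thus the 22-sphere tree of \cite{FM} is as large as possible, and 21 is exactly the best constant that \cite[Theorem 1.2]{MM} or Theorem \ref{thm:euler} can give in $K3$.

\subsection{Organisation}
Section \ref{sec:outline} sketches the proofs. Section \ref{sec:tubing} develops tubing for surfaces with tangencies and proves Theorem \ref{thm:euler}. Section \ref{sec:applications} contains the proofs of Theorems \ref{thm:En} and \ref{thm:K3} and of Corollary \ref{cor:K3}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

\subsection{Conventions}
Everything is smooth. Links and surfaces are unoriented unless we take their homology classes. Complex surfaces carry their complex orientation, and $S^3$ is oriented as the boundary of $X^\circ$.

\section{Outline of the proofs}\label{sec:outline}

A crossing change gives a transverse double point on a disc bounded by $K$. A 4-move gives a point where two sheets are tangent, with link $T(2,4)$ or its mirror. Either kind of point can be cancelled against a point of mirror type where the disc meets a sphere, and this uses up the sphere. Hence a sphere that is tangent to its neighbour removes two crossing changes instead of one.

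The $K3$ surface has tangencies of both handednesses. One kind occurs in singular fibres of type $\fib{III}$. The other occurs between a $(-2)$-sphere and a parallel copy of it. Theorem \ref{thm:K3} follows by choosing elliptic fibrations with enough of each. For Theorem \ref{thm:En} we choose a fibration whose singular fibres are all trees and are as few as possible.

For Theorem \ref{thm:sharp}, a tree with 23 vertices would have four non-negative eigenvalues, because $b^-(K3)=19$. Apart from one special case, this forces it to contain 16 disjoint spheres. Branched covers show that these behave like the 16 curves of a Kummer surface, and then the tree would have too many edges.

\section{Surfaces with tangencies}\label{sec:tubing}

\subsection{Singular surfaces}

\begin{definition}
A \emph{singular surface} in $X$ is a properly immersed compact surface that is embedded away from finitely many interior double points. We require that each double point have an orientation-preserving chart to $\C^2$ in which the surface is $\{w(w-f(z))=0\}$, where $f(z)$ is $z$, $z^2$ or $\bar z^2$. We call the point \emph{transverse}, a \emph{positive tangency} or a \emph{negative tangency}, respectively. The \emph{count} of the surface is the number of transverse points plus twice the number of tangencies.
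\end{definition}

The links of these points are the Hopf link, $T(2,4)$ and $T(2,-4)$. We say that two points have \emph{mirror types} if both are transverse or if they are tangencies of opposite signs. Their links are then mirror images. A small perturbation replaces a tangency by two transverse points, without changing the count.

\begin{lemma}\label{lem:trace}
If $a$ crossing changes and $b$ 4-moves turn $K$ into a knot that is slice in $B^4$, then $K$ bounds a singular disc in $B^4$ with $a$ transverse points and $b$ tangencies.
\end{lemma}

\begin{proof}
Suppose that a 4-move in a ball $B\subset S^3$ turns $K_0$ into $K_1$. Consider $K_0\times[0,\frac12]\cup K_1\times[\frac12,1]$ outside the 4-ball $B\times[\frac13,\frac23]$. It meets the boundary of this 4-ball in $T(2,\pm4)$. Filling in the local model gives an annulus from $K_0$ to $K_1$ with one tangency. In the same way, a crossing change gives an annulus with one transverse point. Stack these annuli and add a slice disc.
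\end{proof}

\subsection{Tubing}
For transverse points the next lemma is the tubing used by Norman \cite{Nor}. The idea of tubing along other pairs of mirror links is taken from \cite{MM}.

\begin{lemma}\label{lem:tube}
Let $x\ne y$ be double points of mirror types on a singular surface $\Sigma$, with preimages $x_1,x_2$ and $y_1,y_2$ in its domain. Let $\gamma$ be an embedded arc in the interior of the domain from $x_1$ to $y_1$, meeting no other preimage of a double point. Then $\Sigma$ can be modified near the image of $\gamma$ so that $x$ and $y$ disappear and no double point is created. The domain changes by removing discs around $x_2$ and $y_2$ and joining their boundaries with an annulus.
\end{lemma}

\begin{proof}
Let $B$ be the 4-ball made of small balls around $x$ and $y$ and a thin 1-handle along the image of $\gamma$. The preimage of $B$ in the domain consists of three discs, containing $\gamma$, $x_2$ and $y_2$ respectively. The surface meets the 1-handle in a band. So $\Sigma\cap\partial B$ is a connected sum of the link $L$ of $x$ with its mirror, formed along the components that correspond to $x_1$ and $y_1$. This sum depends on no choices, since $L$ has a symmetry exchanging its components and a symmetry reversing both of them.

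Remove from $(S^3,L)$ a small ball meeting $L$ in a trivial arc. This leaves a tangle $(B^3,\tau)$ consisting of an arc and a circle, and the connected sum is the boundary of $(B^3\times I,\tau\times I)$. Replace $\Sigma\cap B$ by $\tau\times I$. This is a disc bounded by the summed component, together with a disjoint annulus joining the other two components.
\end{proof}

In particular, if $x_2$ lies on a sphere and $y_2$ lies on another component of the domain, then the sphere is absorbed into that component by connected sum.

\subsection{Forests of spheres}

\begin{definition}
A \emph{forest} in $X$ is a singular surface consisting of embedded spheres whose intersection graph has no cycles. Here the graph has a vertex for each sphere and an edge for each double point. The forest has \emph{type $(N;p,q)$} if it has count $N$, with $p$ positive and $q$ negative tangencies. A \emph{plumbing tree} is a connected forest without tangencies.
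\end{definition}

\begin{lemma}\label{lem:forest}
Suppose that $X$ contains a forest of type $(N;p,q)$. Suppose that $K$ bounds a singular disc $D\subset B^4$ of count at most $N$, with at least $p$ negative and at least $q$ positive tangencies. Then $K$ is slice in $X$.
\end{lemma}

\begin{proof}
Perturb the surplus tangencies of $D$ into transverse points, and add kinks until the count is $N$. We can now match the double points of $D$ bijectively with those of the forest, so that matched points have mirror types. Place $D$ in a collar of $\partial X^\circ$ disjoint from the forest.

Choose a root in each component of the forest, and absorb the roots into $D$ by connected sums along disjoint arcs. Then treat the other spheres one at a time, each after its parent. When we reach a sphere $S$, it meets the current disc only at the point $x$ where it met its parent. Let $y$ be the double point of $D$ matched with $x$. Apply Lemma \ref{lem:tube} to an arc in the domain of the disc from the preimage of $x$ to a preimage of $y$. This removes $x$ and $y$ and absorbs $S$, so we still have a disc. At the end no double points remain.
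\end{proof}

\subsection{From configurations to trees}

\begin{lemma}\label{lem:reduce}
If $C\subset X$ is as in Theorem \ref{thm:euler} and $\chi(C)\ge3$, then $X$ contains a plumbing tree of $\chi(C)-1$ spheres.
\end{lemma}

\begin{proof}
Let $C$ have $m$ spheres and $d$ double points, so that $\chi(C)=2m-d$ and $m\ge2$. Let $G$ be its intersection graph, in which self-intersections give loops. If $G$ is a tree, then $m=\chi(C)-1$. If $G$ is a cycle, then $m=\chi(C)$ and we discard one sphere. In all other cases we will use Lemma \ref{lem:tube} to lower $m$ by one and $d$ by two while keeping $G$ connected. This preserves $\chi$, so the lemma follows by induction.

Suppose that there is a loop at a vertex $u$. Choose an edge from $u$ to some $v\ne u$, and tube these two double points along an arc in the sphere $u$. This deletes the loop and contracts the edge.

Suppose that there are no loops, and let $\Gamma$ be a cycle in $G$. We claim that there are an edge $e=uv$ of $\Gamma$ and an edge $e'=uw$ outside $\Gamma$ with $v\neq w$. Some edge outside $\Gamma$ is incident to $\Gamma$, and if $\Gamma$ has length at least three, there are two choices for $v$. If $\Gamma$ has length two, then $\chi(C)\ge3$ forces $m\ge3$, and we take $w$ outside $\Gamma$. This proves the claim. Tubing along an arc in $u$ deletes $e$ and $e'$ and identifies $v$ with $w$. The new graph is connected, because $\Gamma-e$ still joins $u$ to this vertex.
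\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
If $\chi(C)\le2$, then $K$ is already slice in $B^4$. Otherwise Lemma \ref{lem:reduce} provides a forest of type $(\chi(C)-2;0,0)$, and Lemma \ref{lem:forest} applies.
\end{proof}

\section{Applications}\label{sec:applications}

We use the following standard facts about elliptic surfaces; see \cite{Mir} and \cite[Chapter 8]{GS}. Consider an equation
\[
y^2=x^3+a_2(t)x^2+a_4(t)x+a_6(t),\qquad \deg a_i\le in.
\]
Let $c=a_2^2-3a_4$, and let $\Delta$ be the discriminant of the cubic. Their orders at $t=\infty$ are defined to be $4n-\deg c$ and $12n-\deg\Delta$. The singular fibres of the associated smooth, relatively minimal surface lie over the zeros of $\Delta$. The ones we need are recognised as follows, where $k\ge1$.
\[
\begin{array}{c|ccccc}
(\ord c,\ord\Delta)&(0,2)&(1,3)&(2,k+6)&(3,9)&(4,10)\\ \hline
\text{fibre}&\fib{I}_2&\fib{III}&\fib{I}_k^*&\fib{III}^*&\fib{II}^*\\
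\text{components}&2&2&k+5&8&9
\end{array}
\]
If only these cases occur, then the equation is minimal and the surface is diffeomorphic to $E(n)$. It has a section, which is a sphere of square $-n$ meeting each fibre transversely in one point.

All components of these fibres are $(-2)$-spheres, and the starred fibres are plumbing trees. The fibre $\fib{I}_k^*$ is a chain of $k+1$ spheres with two leaves attached at each end, and the section meets one of these four leaves. The two components of $\fib{III}$ meet in a single positive tangency, and those of $\fib{I}_2$ meet in two transverse points.

\begin{proof}[Proof of Theorem \ref{thm:En}]
Set $m=n-1$ and $A=t(t^m-1)$, and consider the twisted Legendre family
\begin{equation}\label{eq:legendre}
y^2=x(x-A)(x-t^mA).
\end{equation}
Up to constants,
\[
c=t^2(t^m-1)^2(t^{2m}-t^m+1),\qquad \Delta=t^{2m+6}(t^m-1)^8.
\]
So $(\ord c,\ord\Delta)$ equals $(2,2m+6)$ at $0$ and at $\infty$, and it equals $(2,8)$ at each $m$-th root of unity. Thus $E(n)$ has a fibration with two fibres $\fib{I}_{2m}^*$ and $m$ fibres $\fib{I}_2^*$. Together with the section, they form a plumbing tree of
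\[
1+2(2m+5)+7m=11n
\]
spheres. Now apply Theorem \ref{thm:euler}.
\end{proof}

\begin{remark}\label{rem:negative}
Orient the spheres of this tree so that all intersections are negative, and smooth the intersections, as in \cite{FM,SS}. The result is a sphere in $E(n)$ of square $-n-4(11n-1)=4-45n$. The trees of \cite{SS} give $4\lceil n/5\rceil-45n$. In $E(6)$, for example, we get $-266$ in place of $-262$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
We use five fibrations on $K3$. Fibration (A) is \eqref{eq:legendre} with $n=2$, and it has three fibres $\fib{I}_2^*$. With $g=t^4+3t^2+3$, the others are
\begin{align*}
\text{(B)}\quad y^2&=x^3+2t(t^2-1)x^2-t^2(t^2-1)x,\\
\text{(C)}\quad y^2&=x^3-3(t^2+1)g\,x+2tg^2,\\
\text{(D)}\quad y^2&=x^3+(t^8-1)x,\\
\text{(E)}\quad y^2&=x^3-3t^4(t-1)x+4t^5(t-1)^2.
\end{align*}
Up to constants, their invariants are as follows. For (C) we use the identity $(t^2+1)^3-t^2g=1$.
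\[
\begin{array}{c|l|l|l}
&c&\Delta&\text{singular fibres}\\ \hline
\text{(B)}&t^2(t^2-1)(4t^2-1)&t^8(t^2-1)^3&\fib{I}_2^*,\ \fib{I}_4^*,\ 2\times\fib{III}\\
\text{(C)}&(t^2+1)g&g^3&\fib{I}_6^*,\ 4\times\fib{III}\\
\text{(D)}&t^8-1&(t^8-1)^3&8\times\fib{III}\\
\text{(E)}&t^4(t-1)&t^{10}(t-1)^3(t-2)^2&\fib{II}^*,\ \fib{III}^*,\ \fib{III},\ \fib{I}_2
\end{array}
\]
In (A), (B), (C) and (D), the section and the singular fibres form connected forests of $22$, $21$, $20$ and $17$ spheres. Their types are
\[
(21;0,0),\qquad(22;2,0),\qquad(23;4,0),\qquad(24;8,0).
\]

Negative tangencies come from \emph{doubling}. The normal bundle of a $(-2)$-sphere has a section with only one zero, of local form $z\mapsto\bar z^2$. So an isolated $(-2)$-sphere of a forest may be replaced by two spheres that meet in one negative tangency.

In (E), the section and the fibres $\fib{II}^*$, $\fib{III}^*$, $\fib{III}$ form a connected forest of 20 spheres, of type $(20;1,0)$. The component of $\fib{I}_2$ that misses the section is disjoint from this forest. Adding its double gives the type $(22;1,1)$.

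Next, take a fibre $\fib{I}_k^*$ in one of the forests from (A), (B) or (C). Delete the end of its chain that is farther from the section. This removes three transverse points and isolates two leaves, both of which we double. The type changes from $(N;p,q)$ to $(N+1;p,q+2)$. We can do this up to three times in (A), twice in (B) and once in (C). Altogether, $K3$ contains forests with the following data.
\[
\begin{array}{c|l}
N&(p,q)\\ \hline
21&(0,0)\\
22&(2,0),\ (1,1),\ (0,2)\\
23&(4,0),\ (2,2),\ (0,4)\\
24&(8,0),\ (4,2),\ (2,4),\ (0,6)
\end{array}
\]

By Lemma \ref{lem:trace}, $K$ bounds a singular disc of count $a+2b$, with $p'$ negative and $q'$ positive tangencies, where $p'+q'=b$. By Lemma \ref{lem:forest}, it suffices to find an entry with $p\le p'$ and $q\le q'$ in the appropriate row. This is immediate for the first row, and for the second when $b\ge2$. If $b\ge5$, use $(4,0)$, $(2,2)$ or $(0,4)$ according as $p'\ge4$, $p'\in\{2,3\}$ or $p'\le1$. If $b\ge9$, use $(8,0)$, $(4,2)$, $(2,4)$ or $(0,6)$ according as $p'\ge8$, $4\le p'\le7$, $p'\in\{2,3\}$ or $p'\le1$.
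\end{proof}

For the corollary we quote three results, in which $\operatorname{cr}(K)$ is the crossing number of a non-trivial knot.
\begin{itemize}
\item We have $u(K)\le(\operatorname{cr}(K)-1)/2$, with equality only for torus knots $T(2,q)$ \cite{Tan}.
\item If $u(K)=(\operatorname{cr}(K)-2)/2$, then $K$ is the figure-eight knot, the closure of a positive or negative 3-braid, or a sum $T(2,r)\#T(2,r')$ \cite{AHH}.
\item If $K$ is the closure of a positive 3-braid word of length $\ell$, then $u(K)=(\ell-2)/2$ \cite{Rud83,Rud93}.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor:K3}]
Part (1) is Theorem \ref{thm:K3} with $a=0$. For part (2) we may assume that $u(K)\ge22$. Then $u(K)=22$, and $\operatorname{cr}(K)$ is 45 or 46. In the first case $K=T(2,\pm45)$, which is covered by (1). In the second case we show that 18 crossing changes and two 4-moves unknot $K$. This is clear for $T(2,r)\#T(2,r')$, since this knot is alternating and so $|r|+|r'|=46$. Up to mirroring, it remains to treat the closure of a positive 3-braid word of length 46. Deleting a square $\sigma_i^2$ from such a word is a crossing change, and deleting $\sigma_i^4$ is a 4-move.

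We claim that a positive word of length at least 38 can be made to contain a fourth power by applying braid relations and deleting at most two squares. Write the braid as $H^dw$, where $H=\sigma_1\sigma_2\sigma_1$, the word $w$ is positive, and $d$ is maximal. If $d\ge4$, use $H^4=\sigma_1^4(\sigma_2\sigma_1^2\sigma_2)^2$. Otherwise $w$ has at least 29 letters. It has no subword $\sigma_i\sigma_j\sigma_i$ with $i\neq j$, since such a copy of $H$ could be moved to the front. So every syllable of $w$, except possibly the first and the last, has exponent at least 2. If no exponent is 4 or more, there are at least ten syllables. If one of the third to the sixth has exponent 2, delete it, and its neighbours merge into a power of at least 4. If not, these syllables read $\sigma_i^3\sigma_j^3\sigma_i^3\sigma_j^3$, and deleting two squares leaves $\sigma_i^3\sigma_j\sigma_i\sigma_j^3=\sigma_j\sigma_i\sigma_j^6$. This proves the claim.

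Applying the claim and deleting the fourth power shortens the word by at most 8, so we can do it twice. If $a_0$ squares are deleted along the way, we are left with a positive word of length $38-2a_0$. Its closure has unknotting number $18-a_0$.
\end{proof}

\section{The largest tree of spheres in $K3$}\label{sec:sharp}

Recall that $K3$ is simply connected and spin, with $b^+=3$ and $b^-=19$. We need two further facts.
\begin{itemize}
\item A homologically non-trivial embedded sphere in $K3$ has negative square, because the Seiberg--Witten invariant is non-zero \cite[Section 2.4]{GS}. Since the intersection form is even, the square is at most $-2$.
\item An embedded sphere representing a characteristic class has square congruent to the signature modulo 16 \cite{KM}. In $K3$, the characteristic classes are those divisible by two.
\end{itemize}

\subsection{Disjoint spheres}
The method of this subsection goes back to Nikulin \cite{Nik} for complex $(-2)$-curves, and branched covers were applied to configurations of smooth spheres in $K3$ by Ruberman \cite{Rub}. We need arbitrary negative squares, so we give the proofs.

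Let $\fam$ be a finite family of disjoint spheres of negative square in $K3$. A subset $Z\subset\fam$ is \emph{even} if the sum of its homology classes is divisible by two. Its \emph{weight} is $w(Z)=-\sum_{S\in Z}S\cdot S$. The even subsets form an $\F_2$-vector space $\code(\fam)$ under symmetric difference. Modulo 2, the spheres span an isotropic subspace of the 22-dimensional space $H_2(K3;\F_2)$, so
\begin{equation}\label{eq:dim}
\dim\code(\fam)\ge|\fam|-11.
\end{equation}
The connected sum of the spheres in a non-empty even set $Z$ is a characteristic sphere. Therefore
\begin{equation}\label{eq:weight}
w(Z)\in\{16,32,48,\dots\}.
\end{equation}

\begin{lemma}\label{lem:cover}
Let $Z$ be a non-empty even set of $h$ spheres, of weight $w$, and let $\delta=\dim\code(Z)$. Let $Q$ be the intersection matrix of a disjoint union of plumbing trees in the complement of $Z$. Then
\[
b^+(Q)\le3+\delta-h+\tfrac w4,\qquad b^-(Q)\le19+\delta-h-\tfrac w4.
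\]
\end{lemma}

\begin{proof}
Let $Y$ be the double cover of $K3$ branched along $Z$, with deck transformation $\iota$. Then $\chi(Y)=48-2h$ and $\sigma(Y)=-32+w/2$. The invariant part of $H_*(Y;\Q)$ is $H_*(K3;\Q)$. Let $\beta$ be the common dimension of the anti-invariant parts of $H_1(Y;\Q)$ and $H_3(Y;\Q)$. The anti-invariant part $V$ of $H_2(Y;\Q)$ then has dimension $24-2h+2\beta$ and signature $-16+w/2$. Hence
\[
b^+(V)=4+\beta-h+\tfrac w4,\qquad b^-(V)=20+\beta-h-\tfrac w4.
\]

Let $U$ be the exterior of $Z$. The group $H_1(U;\F_2)$ is the cokernel of the map $H_2(K3;\F_2)\to\F_2^h$ given by intersecting with the spheres, so it has dimension $\delta$. Let $\Z^-$ be the local system on $U$ defined by the cover. Its reduction modulo 2 is trivial, and $H_0(U;\Z^-)=\Z/2$. By the universal coefficient theorem, $H_1(U;\Z^-)\otimes\F_2$ has dimension $\delta-1$. Since $H_1(U;\Z^-)\otimes\Q$ surjects onto the anti-invariant part of $H_1(Y;\Q)$, we get $\beta\le\delta-1$.

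Each plumbing tree is simply connected, so it lifts to two disjoint copies. Choose one copy of each. As $\widetilde S$ runs over the spheres in the chosen copies, the classes $[\widetilde S]-\iota_*[\widetilde S]\in V$ have intersection matrix $2Q$. Thus $b^\pm(Q)\le b^\pm(V)$.
\end{proof}

\begin{lemma}\label{lem:sixteen}
Suppose that $|\fam|\ge16$. Then $|\fam|=16$, and each class in $H_2(K3;\Z)$ has odd intersection with either none or at least four of the spheres of $\fam$.
\end{lemma}

\begin{proof}
Let $Z$ be a non-empty even set. Applying Lemma \ref{lem:cover} to the spheres of $\fam\setminus Z$ gives
\begin{equation}\label{eq:key}
\tfrac14 w(Z)\le19-|\fam|+\dim\code(Z).
\end{equation}
Such sets exist by \eqref{eq:dim}, and a minimal one has $\dim\code(Z)=1$. By \eqref{eq:weight} and \eqref{eq:key}, we conclude that $|\fam|=16$ and that all minimal even sets have weight 16.

Suppose that every non-empty even set has weight 16. Put $\delta=\dim\code(\fam)\ge5$, and let $W$ be the weight of the union of all even sets. Each sphere in this union lies in exactly half of the even sets, so $2^{\delta-1}W=16(2^\delta-1)$. This is impossible, because $W$ is even and $\delta\ge5$. So some non-empty even set is not minimal. It is a disjoint union of minimal ones, and hence there is an even set $Z_0$ of weight 32.

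Now put $\delta=\dim\code(Z_0)$. By \eqref{eq:key} we have $\delta\ge5$. Each $S\in Z_0$ defines a linear functional $\varepsilon_S$ on $\code(Z_0)$, which records whether $S$ belongs to a given set. For $Z\in\code(Z_0)$, \eqref{eq:weight} gives
\[
\sum_{S\in Z_0}w(S)(-1)^{\varepsilon_S(Z)}=32-2w(Z)=
\begin{cases}
32&\text{if }Z=\varnothing,\\
-32&\text{if }Z=Z_0,\\
0&\text{otherwise.}
\end{cases}
\]
By Fourier inversion on $\code(Z_0)$, for each functional $\varepsilon$ with $\varepsilon(Z_0)=1$, the spheres with $\varepsilon_S=\varepsilon$ have total weight $2^{6-\delta}$. Every sphere has weight at least 2. So $\delta=5$, and each of these 16 functionals comes from exactly one sphere. In particular $Z_0=\fam$, and the $\varepsilon_S$ are distinct.

Let $O$ be the set of spheres having odd intersection with a given class. This class has even intersection with the sum of any even set, so $\sum_{S\in O}\varepsilon_S=0$. Evaluating on $Z_0$ shows that $|O|$ is even, and $|O|\neq2$ because the $\varepsilon_S$ are distinct.
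\end{proof}

\subsection{Weighted trees}
Let $T$ be a finite graph without cycles whose vertices carry real weights, all at most $-2$. Let $Q_T$ be the symmetric matrix with these weights on the diagonal and an entry 1 for each edge. Let $z(T)=|T|-b^-(Q_T)$ be the number of its non-negative eigenvalues. We call a subtree \emph{large} if its matrix is not negative definite.

A large subtree has an adjacency eigenvalue at least 2, so it contains an affine Dynkin diagram of type $\widetilde D$ or $\widetilde E$ \cite{Smi}. It therefore has at least five vertices, and it has four pairwise non-adjacent ones. If it has exactly five vertices, then it is $\widetilde D_4$ with all weights $-2$, and its matrix is negative semidefinite. The next proof uses the usual diagonalisation of a tree from its leaves, as in \cite{JT}.

\begin{lemma}\label{lem:pieces}
There are $z(T)$ disjoint large subtrees in $T$, such that those with five vertices are adjacent to none of the others.
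\end{lemma}

\begin{proof}
We induct on $|T|$, and we may assume that $z(T)>0$. Root each component, and write $T_v$ for the subtree formed by $v$ and its descendants. Choose $v$ so that $T_v$ is large but $T_u$ is not large for any child $u$ of $v$. The span of $T_v-v$ is negative definite. Splitting it off orthogonally deletes these vertices and replaces the weight of $v$ by some $x\ge0$. We now define a smaller weighted graph $T'$ with $z(T')=z(T)-1$.

If $v$ is a root, let $T'=T-T_v$. Otherwise let $p$ be the parent of $v$. If $x=0$, then $v$ and $p$ span a plane of signature $(1,1)$, whose orthogonal complement is isomorphic to the form of $T'=T-T_v-p$. In these two cases no vertex of $T'$ is adjacent to $T_v$.

If $x>0$, then splitting off $v$ leaves $T'=T-T_v$, with the weight of $p$ lowered by $1/x$. Here $T_v$ is not semidefinite, so it has at least six vertices. A large five-vertex subtree of $T'$ has all weights $-2$, so it avoids $p$ and is not adjacent to $T_v$.

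In every case, subtrees that are large in $T'$ are large in $T$. Add $T_v$ to the subtrees of $T'$ provided by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
The tree of Theorem \ref{thm:En} with $n=2$ attains both bounds. By Lemma \ref{lem:reduce}, and after passing to a subtree, it is enough to rule out a plumbing tree $T\subset K3$ with exactly 23 spheres. Orient the spheres so that all intersections are positive. Each sphere meets another one once, so it is homologically non-trivial and its square is at most $-2$. Weight the vertices by these squares.

First, \emph{$T$ does not have 16 pairwise non-adjacent vertices}. Otherwise, let $\fam$ be a maximal set of pairwise non-adjacent vertices containing them. By Lemma \ref{lem:sixteen}, $|\fam|=16$. Each of the other seven vertices has a neighbour in $\fam$ by maximality, and hence at least four by the same lemma. This requires 28 edges, but $T$ has only 22.

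Since $b^-(Q_T)\le19$, we have $z(T)\ge4$. Lemma \ref{lem:pieces} gives $5z(T)\le23$. So $z(T)=4$ and $b^-(Q_T)=19$. Let $T_1,\dots,T_4$ be the subtrees given by that lemma. If they were pairwise non-adjacent, they would provide 16 pairwise non-adjacent vertices. Hence two of them, say $T_3$ and $T_4$, are adjacent, and these have at least six vertices each.

As $|T|<24$, we may assume that $|T_1|=5$. A neighbour $v$ of $T_1$ lies in none of the four subtrees. Counting vertices, we find that $|T_2|=5$ and that $v$ is the only vertex outside the four subtrees. So $T_1$ and $T_2$ are copies of $\widetilde D_4$, and each is attached to the rest of $T$ by a single edge ending at $v$.

For $i=1,2$, let $F_i\in H_2(K3;\Z)$ be the sum of the four leaves of $T_i$ and twice its centre. It is orthogonal to every sphere of $T$ except $v$, and $m_i=F_i\cdot v$ is 1 or 2. The class $m_2F_1-m_1F_2$ is thus orthogonal to all spheres of $T$, and it has square zero. The span of these spheres contains a negative definite subspace of dimension 19, whose orthogonal complement is positive definite. Hence $m_2F_1=m_1F_2$.

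If $m_1\ne m_2$, then one of the $F_i$ is divisible by two. The four leaves of $T_i$ would then form an even set of weight 8, contrary to \eqref{eq:weight}. So $F_1=F_2$, and the eight leaves of $T_1$ and $T_2$ form an even set $Z$ of weight 16. By \eqref{eq:weight}, $\dim\code(Z)=1$. The tree $R=T_3\cup T_4$ is disjoint from $Z$, so Lemma \ref{lem:cover} gives
\[
b^+(Q_R)\le3+1-8+4=0.
\]

On the other hand, there is a non-zero real vector $y$ supported on $T_3$ with $y\cdot y\ge0$. Taking absolute values of its coordinates does not decrease $y\cdot y$, so we may assume that they are non-negative. Let $u$ be a vertex of $R$ outside the support of $y$ and adjacent to it. Then $y\cdot u>0$, so $y+\epsilon u$ has positive square for small $\epsilon>0$. This contradiction completes the proof. \qed

\begin{remark}
For $n\ge3$ we do not know whether the tree of Theorem \ref{thm:En} is the largest in $E(n)$. As $E(n)$ is minimal and has non-zero Seiberg--Witten invariant, the spheres of any plumbing tree $T$ with $|T|\ge2$ have square at most $-2$. Lemma \ref{lem:pieces} then gives $|T|\le\frac54b^-(E(n))=\frac54(10n-1)$. So the largest size lies between $11n$ and $12.5\,n$.
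\end{remark}

\end{document}
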